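\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Parabolas and higher integrability of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $t\in[1,2)$ and $p>2/(2-t)$, Orponen found a $t$-Frostman measure on the unit square with no orthogonal projection in $L^p$. We give a one-page proof of his theorem, based on a fan of parabolas. A separate explicit formula covers the endpoint $p=2/(2-t)$.
\end{abstract}

\maketitle

\section{Introduction}

We say that a Borel measure $\mu$ on $\R^2$ is \emph{$t$-Frostman} if $\mu(B(z,r))\le Cr^t$ for all discs $B(z,r)$, with $C$ independent of the disc. Given $\theta\in S^1$, let $\pi_\theta$ be the orthogonal projection to the line perpendicular to $\theta$. The notation $\pi_\theta\mu\in L^p$ means that the projected measure has a density in $L^p(\R)$.

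Suppose that $\mu$ is $t$-Frostman and compactly supported, with $t\in(1,2)$. Almost every projection of $\mu$ is then in $L^2$, a fact which goes back to Marstrand \cite{Mar}. Peres and Schlag \cite{PS} used the Sobolev embedding to replace $L^2$ by $L^p$ for any $1\le p<2/(2-t)$, and they asked in \cite[Section 9.2(ii)]{PS} if larger exponents are possible. Orponen \cite[Theorem 1.1]{O} showed that they are not. This note gives a simpler proof of his result, in the following form:

\begin{thm}\label{thm:main}
For every $t\in[1,2)$ there is a $t$-Frostman Borel measure $\mu$ on $[0,1]^2$ such that $\pi_\theta\mu\notin L^p(\R)$ for all $\theta\in S^1$ and all $p>2/(2-t)$.
\end{thm}

Section \ref{s2} treats a single scale $\delta$, using the $\delta$-neighbourhood of the parabolas
\[
y=\delta^{t-1}(x^2+jx),\qquad j\in\Z.
\]
Section \ref{s3} adds up the resulting measures. These two sections contain the entire proof, and they use nothing beyond Fubini's theorem and H\"older's inequality. Section \ref{s4} is an independent supplement on the endpoint.

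\subsection{Related work}
Two ingredients below are taken from \cite{O}: the aim of putting mass $\delta^{t/2}$ on a ``stick'' of size $\delta\times\delta^{1-t/2}$ in every direction, and the use of H\"older's inequality to conclude. In \cite{O}, about $\delta^{-t/2}$ sticks are distributed among small discs, in different ways for $t<4/3$ and $t>4/3$, and in the second case they are arranged into ``cartwheels''. The configurations are then nested in a Cantor construction, whose Frostman property rests on a lemma from an earlier paper.

Here no sticks have to be placed, because every short arc of a parabola already is one. The construction is the same for all $t$, and the Frostman condition follows from the periodicity of its vertical sections. The Cantor construction is replaced by a weighted sum, which is the classical device of condensation of singularities. As in the cartwheels, our curves issue from a common point whose neighbourhood is discarded. A fan of straight segments also appears in \cite[Section 3.2]{Y}, where it serves a different range of mixed norms.

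The endpoint was left open in \cite{O}, and has been settled by Vergara \cite{V} and by Yi \cite[Proposition 3.2]{Y}. For $t\in(1,2)$, both construct $t$-Frostman measures with no projection even in the weak space $L^{2/(2-t),\infty}$, and Yi's measure is Ahlfors regular. These results are stronger than Theorem \ref{thm:main}. Their proofs again nest configurations of sticks, now with the directions shared out among parents and generations. Section \ref{s4} recovers the failure of $L^{2/(2-t)}$, but not the weak-type statement. For bounds on averages of $\|\pi_\theta\mu\|_{L^p}$ over $\theta$, see \cite{DOV,L,Y}.

\section{A version of Theorem \ref{thm:main} at scale $\delta$}\label{s2}

We write $|\cdot|$ for Lebesgue measure on $\R$ and on $\R^2$. The constants implicit in $\lesssim$ and $\gtrsim$ are absolute. The following plays the role of \cite[Proposition 2.3]{O}.

\begin{proposition}\label{prop}
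Let $t\in[1,2)$ and $\delta\in(0,1]$. There is a Borel measure $\mu_\delta$ on $[-9,9]^2$ with the following properties.
\begin{itemize}
\item[(i)] $\mu_\delta(B(z,r))\lesssim r^t$ for all $z\in\R^2$ and $r>0$.
\item[(ii)] For each $\theta\in S^1$, some interval $I$ of length $4\delta$ has $\pi_\theta\mu_\delta(I)\ge\delta^{t/2}$.
\end{itemize}
\end{proposition}

\begin{remark}
The parabolas are chosen for the following reason. Property (i) leaves room for about $1/h$ curves of unit length and thickness $\delta$, where $h=\delta^{t-1}$. If their tangents are to cover all directions, each curve should turn through an angle of about $h$. A curve of curvature $h$ follows its tangent to within $\delta$ over a length of about $\sqrt{\delta/h}=\delta^{1-t/2}$, and this is the length of a stick.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop}]
Put $h:=\delta^{t-1}\le1$ and $\gamma_j(x):=h(x^2+jx)$. Define
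\[
E:=\{(x,y)\in[1,3]\times[-9,9]:\ |y-\gamma_j(x)|\le\delta\text{ for some }j\in\Z\},
\]
and $\nu(A):=\delta^{t-2}|A\cap E|$. Let $\mu_\delta$ be the sum of $\nu$ and its reflection in the line $y=x$. By symmetry, it suffices to prove (i) for $\nu$, and to prove (ii) for $\nu$ when $\theta$ is parallel to $(1,a)$ with $|a|\le1$.

\subsection{The Frostman condition}
Fix $x\in[1,3]$. The vertical section $E_x$ of $E$ is contained in $hx^2+hx\Z+[-\delta,\delta]$. This set has period $hx\ge h$, and has measure at most $2\delta$ in each period. An interval $J$ of length $2r$ consists of at most $2r/h$ full periods and one shorter piece. Since $\min\{r,\delta\}\le r^{t-1}\delta^{2-t}$, we get
\[
|E_x\cap J|\le \frac{4r\delta}{h}+2\min\{r,\delta\}\le\delta^{2-t}(4r+2r^{t-1}).
\]
Integrating over an interval of $x$'s of length $2r$ gives
\[
\nu(B(z,r))\le 8r^2+4r^t.
\]
This proves (i) for $r\le1$. It also shows that $\nu(\R^2)\lesssim1$, which proves (i) for $r>1$.

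\subsection{Projections}
Let $\theta$ be parallel to $(1,a)$, with $|a|\le1$. Choose $j\in\Z$ and $x_0\in[1,2]$ with $a/h=2x_0+j$. In other words, $\gamma_j$ has slope $a$ at $x_0$, and
\begin{equation}\label{eq:tangent}
\gamma_j(x)=ax-hx_0^2+h(x-x_0)^2.
\end{equation}
Put $\ell:=\delta^{1-t/2}\le1$, so that $h\ell^2=\delta$, and consider
\[
S:=\{(x,y):\ x_0\le x\le x_0+\ell,\ |y-\gamma_j(x)|\le\delta\}.
\]
By \eqref{eq:tangent}, the set $S$ lies in the strip $|y-ax+hx_0^2|\le2\delta$. In particular $|y|\le3+4+2=9$ on $S$, so $S\subset E$. The strip is parallel to $\theta$, so it projects into an interval $I$ of length $4\delta$. Hence
\[
\pi_\theta\nu(I)\ge\nu(S)=\delta^{t-2}\cdot2\delta\ell=2\delta^{t/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
\mu:=\sum_{n\ge1}n^{-2}\mu_{2^{-n}}.
\]
This measure is $t$-Frostman by Proposition \ref{prop}(i). Suppose that $\pi_\theta\mu\in L^p$ for some $\theta\in S^1$ and some $p>1$. For $n\ge1$, let $I_n$ be the interval given by Proposition \ref{prop}(ii) with $\delta=2^{-n}$. Since $\mu\ge n^{-2}\mu_{2^{-n}}$, H\"older's inequality yields
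\[
n^{-2}2^{-nt/2}\le\pi_\theta\mu(I_n)\le(4\cdot2^{-n})^{1-1/p}\|\pi_\theta\mu\|_{L^p}.
\]
Letting $n\to\infty$ forces $1-1/p\le t/2$, that is, $p\le2/(2-t)$. Finally, move $\mu$ from $[-9,9]^2$ to $[0,1]^2$ by a dilation and a translation. This affects neither the Frostman property nor the integrability of any projection.
\end{proof}

\section{The endpoint}\label{s4}

The weights $n^{-2}$ prevent the argument above from reaching $p=2/(2-t)$. To avoid them, one needs to use the same mass at all scales, as in \cite{V,Y}. We show that this can be done by a closed formula in the binary digits of the slope. Formulae of this kind are familiar from constructions of Besicovitch sets, such as those of Sawyer \cite{S} and Keich \cite{K}. For $t>1$ the next statement is contained in \cite{V,Y}, so our contribution is only the proof.

\begin{thm}\label{thm:end}
For every $t\in[1,2)$ there is a $t$-Frostman Borel measure on $[0,1]^2$ none of whose projections lies in $L^{2/(2-t)}$.
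\end{thm}

\begin{proof}
Put $\alpha:=2/t-1\in(0,1]$. For $k\ge0$, let $\ell_k:=2^{-\lfloor\alpha k\rfloor}$ and $\delta_k:=2^{-k}\ell_k$, so that
\begin{equation}\label{eq:scales}
2^{-k}\le\delta_k^{t/2}\le2\cdot2^{-k}.
\end{equation}
Each $\ell_k$, $k\ge1$, equals $\ell_{k-1}$ or $\ell_{k-1}/2$. Let $A$ be the set of $k$ for which the second case occurs; thus $A$ has $\lfloor\alpha n\rfloor$ elements in $[1,n]$. Let $\epsilon_1,\epsilon_2,\ldots$ be independent and uniformly distributed on $\{0,1\}$, and define
\[
X_k:=\sum_{j>k}\epsilon_j(\ell_{j-1}-\ell_j),\qquad d_k:=2^{-k}(\ell_k+X_k),\qquad Y:=\sum_{k\ge1}\epsilon_kd_k.
\]
The non-zero differences $\ell_{j-1}-\ell_j$ are $\tfrac12,\tfrac14,\ldots$, so $X:=X_0$ is uniformly distributed on $[0,1]$. Moreover $0\le X_k\le\ell_k$, and both $X_k$ and $\ell_k$ are non-increasing in $k$. Therefore
\begin{equation}\label{eq:d}
\delta_k\le d_k\le2\delta_k\quad\text{and}\quad d_{k+1}\le d_k/2.
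\end{equation}
Let $\nu$ be the law of $(X,Y)$, a probability measure on $[0,1]\times[0,2]$.

\subsection{The Frostman condition}
Let $n\ge1$, and let $I,J$ be intervals of length $\delta_n$. Condition on $(\epsilon_k)_{k\in A}$. This fixes $X$ and all the $d_k$. By \eqref{eq:d}, we have $d_m-\sum_{m<k\le n}d_k\ge d_n$ for $m\le n$. So different words $(\epsilon_1,\ldots,\epsilon_n)$ give sums $\sum_{k\le n}\epsilon_kd_k$ which are at least $d_n$ apart. The tail $\sum_{k>n}\epsilon_kd_k$ lies in $[0,d_n]$, and $|J|\le d_n$. Hence at most three words are compatible with $Y\in J$. Each has conditional probability at most $2^{\lfloor\alpha n\rfloor-n}=2^{-n}/\ell_n$. Since $X\in I$ with probability at most $\delta_n$, we obtain from \eqref{eq:scales} that
\[
\nu(I\times J)\le\delta_n\cdot3\cdot2^{-n}/\ell_n=3\cdot4^{-n}\le3\delta_n^t.
\]
As $\delta_n\to0$ and $\delta_{n+1}\ge\delta_n/4$, it follows that $\nu$ is $t$-Frostman.

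\subsection{Projections}
Let $\theta$ be parallel to $(1,a)$, where $a=\sum_{k\ge1}a_k2^{-k}\in[0,1]$ and $a_k\in\{0,1\}$. Consider the event that $\epsilon_k=a_k$ for all $k\le n$, which has probability $2^{-n}$. On this event $X_k-X_n$ is constant for each $0\le k\le n$. Thus, for some constant $c$,
\[
Y-aX=c-\Big(a-\sum_{k\le n}a_k2^{-k}\Big)X_n+\sum_{k>n}\epsilon_kd_k\in[c-\delta_n,c+2\delta_n].
\]
So there is an interval $I_n$ of length $3\delta_n$ with $\pi_\theta\nu(I_n)\ge2^{-n}\gtrsim|I_n|^{t/2}$. Suppose that $\pi_\theta\nu$ has a density $g\in L^p$, where $p=2/(2-t)$. Then $1-1/p=t/2$, and H\"older's inequality gives $\|g\|_{L^p(I_n)}\gtrsim1$ for all $n$. This is impossible, because $p<\infty$ and $|I_n|\to0$.

To cover the remaining directions, add to $\nu$ its rotations by $\pi/4$, $\pi/2$ and $3\pi/4$. Then dilate and translate the sum into $[0,1]^2$.
\end{proof}

\end{document}
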